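# On the largest facet coefficients of the Cayley polytope of Stanley's triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cayley polytope of Stanley's triangulation is the convex hull of a disjunction over the linear extensions of a poset. Let $H_\ell(d)$ be the largest entry of a primitive normal defining one of its vertical facets, over posets of size $d$ and height $d-\ell$. Qu and Lee proved that $H_\ell(d)=\Theta(d^{\ell-1})$ for fixed $\ell$, with constants that differ by a factor $\ell^{\ell/2+o(\ell)}$. We show that $H_\ell(d)^{1/(\ell-1)}$ has order $d/\sqrt\ell$ uniformly for all $2\le\ell<d$. It is asymptotic to $\frac{3\sqrt3}{8}\,d/\sqrt\ell$ when $\ell$ and $d/\ell$ tend to infinity. We also determine $H_3(d)$ exactly for every $d\ge5$.

## 1. Introduction

Let $P$ be a poset on $V=[d]$. Each linear extension $\sigma$ of $P$ gives a simplex $\{x:0\le x_{\sigma_1}\le\dots\le x_{\sigma_d}\le1\}$, and these simplices $\Delta_0,\Delta_1,\dots$ triangulate the order polytope of $P$ [15]. With $\mathbf e_0:=0$, their *Cayley polytope* is
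$$\mathcal D:=\operatorname{conv}\textstyle\bigcup_k(\Delta_k\times\{\mathbf e_k\}).$$
It is the tightest convex relaxation of a model that selects one cell with indicator variables, as is done for piecewise-linear functions [6].

Qu and Lee [12] showed that the *vertical* facets of $\mathcal D$, those that involve $x$, correspond to the facet normals of the Minkowski sum $M(P):=\sum_k\Delta_k$. The normal is the vector of $x$-coefficients of the facet. Let $H_\ell(d)$ be the largest absolute entry of a primitive integer facet normal of $M(P)$, over posets of height $d-\ell$. They proved that $H_1(d)=1$, that $H_2(d)=d-2$, and that, for $\ell\ge2$ and $d\ge2\ell$,
$$\Bigl\lfloor\frac{d-2}{\ell-1}\Bigr\rfloor^{\ell-1}\le H_\ell(d)\le\delta_\ell\binom{d-1}{\ell-1}.\tag{1.1}$$
Here $\delta_\ell\le2^{-\ell}(\ell+1)^{(\ell+1)/2}$ is the largest zero-one determinant of order $\ell$; see [12, Theorem 4.6 and Corollary 4.20]. For large $\ell$ and $d/\ell$, this places $H_\ell(d)^{1/(\ell-1)}$ between about $d/\ell$ and $\frac e2\,d/\sqrt\ell$. For $\ell=3$ they obtained the leading constants $1/3$ and $1/2$. They asked for the sharp constants and the exact values, the first undecided value being $H_3(7)$ [12, Remark 4.29]. For antichains, their companion paper [13] and the work of Alon and Vũ [3] give $H_\ell(\ell+1)=\ell^{\ell/2}2^{-O(\ell)}$. We know of no later improvement.

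*Contributions.* Put $\kappa:=3\sqrt3/8=0.6495\ldots$. For an absolute constant $c>0$ and all $2\le\ell<d$, we prove (Theorems 3.4 and 5.5)
$$\Bigl(\frac{c\,d}{\sqrt\ell}\Bigr)^{\ell-1}\le H_\ell(d)\le\ell^2\Bigl(\frac{\kappa\,(d-1)}{\sqrt{\ell-1}}\Bigr)^{\ell-1}.$$
The constant $\kappa$ is optimal:
$$H_\ell(d)=\Bigl((\kappa+o(1))\frac d{\sqrt\ell}\Bigr)^{\ell-1}\qquad\text{as }\ell\to\infty\text{ and }d/\ell\to\infty,$$
with no further relation between $d$ and $\ell$. Thus both bounds in (1.1) are off by a factor at least exponential in $\ell$. For $\ell=3$ we show that the coprime-grid construction of [12] is optimal for every $d\ge5$ (Theorem 6.3). In particular, $H_3(7)=8$ and $H_3(d)\sim d^2/3$. The exact leading constant for an individual $\ell\ge4$ is not determined here (Remark 6.4).

The asymptotic results come from a determinant problem on graphs, whose Euclidean counterpart is the problem of shortest periodic networks [1]. Two effects compete. Cubic graphs have the most spanning trees for their length, but only graphs with even degrees carry circulations with values $\pm1$. The optimum is approached by $4$-regular graphs of large girth.

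*Outline.* Section 2 passes between facet normals and labeled graphs. Section 3 proves the upper bound. Section 4 constructs nearly orthogonal matrices with prescribed vector entries, which Section 5 uses for the lower bounds. Section 6 treats $\ell=3$ and depends only on Section 2.

*Notation.* We write $\mathbf e_B$ for the indicator vector of $B$, $\mathbf e$ for the all-ones vector, and $\alpha(B):=\sum_{i\in B}\alpha_i$. Logarithms are natural.

## 2. Preliminaries

### 2.1. Blocks

By [12, Section 4.3], $H_\ell(d)$ is attained by the poset consisting of a chain $c_1\prec\dots\prec c_m$, where $m=d-\ell$, and a set $E$ of $\ell$ isolated elements. From now on $P$ is this poset, and $\alpha_E$ is the restriction of $\alpha\in\mathbb R^V$ to $E$.

A position $0,\dots,d$ of a linear extension is *minimal* if the prefix sum of $\alpha$ is least there. A *block* is the set of entries between two distinct minimal positions. It is a disjoint union of maximizing blocks in the sense of [12]. We use two facts from that paper.

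* **(F1)** A vector $\alpha\ne0$ is a facet normal of $M(P)$ if and only if the indicator vectors of the blocks span $\alpha^\perp$ [12, Lemma 2.5].
* **(F2)** A primitive facet normal with $\|\alpha\|_\infty\ge2$ satisfies $\|\alpha\|_\infty\le\max_{S\subset E}|\alpha(S)|$ [12, Lemma 4.5].

Adjoin an element $c_0$ with $\alpha_{c_0}:=-\alpha(V)$. Part (a) below reflects the cyclic symmetry of alcoved simplices [4, Corollary 4.5].

**Lemma 2.1.** *Let $\alpha$ be a primitive facet normal.*

*(a) Shifting $\alpha_{c_0},\dots,\alpha_{c_m}$ cyclically gives a primitive facet normal. A basis of blocks remains a basis of blocks if each block containing the new $c_0$ is replaced by its complement in $V\cup\{c_0\}$.*

*(b) Reversing the chain entries and negating the vector gives a primitive facet normal.*

*(c) $H_\ell(d+1)\ge H_\ell(d)$.*

*Proof.* (a) Prepend $c_0$ to a linear extension and read it cyclically. The total sum is zero, so the minimal positions do not depend on where we start. Two of them cut the circle into two runs, and the block is the run avoiding $c_0$. Blocks are independent exactly when they are independent together with $V\cup\{c_0\}$, and complementation preserves this. The greatest common divisor of the entries is unchanged.

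(b) Reversing a linear extension and negating $\alpha$ reverses the sequence of prefix sums and shifts it by a constant.

(c) Insert a chain element with entry zero at a minimal position of some linear extension. It forms a block by itself, so the new vector is a facet normal by [12, Lemma 4.8]. ∎

### 2.2. Networks

Graphs are finite and oriented, and may have loops and parallel arcs. For a connected graph of cycle rank $n$, let $C$ be the matrix whose $n$ columns are the signed incidence vectors of the fundamental cycles of a spanning tree. It is totally unimodular, and its columns form a basis of the lattice of integer circulations. We have $C^\top w=0$ exactly when $w$ is the vector of differences of a function on the vertices. Define
$$\mathcal N_n(L):=\max|\det C^\top W|,$$
over connected graphs of cycle rank $n$ with at most $L$ arcs, and matrices $W$ with one row per arc, $n$ columns, and entries $\pm1$.

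Let $\alpha$ be a primitive facet normal with $\alpha_E\ne0$, and choose $d-1$ independent blocks. For each chosen block $B$, let $r\le s$ be the numbers of chain elements preceding its two ends. Draw an arc $r\to s$ with *label* $B\cap E$. We call the resulting graph on $\{0,\dots,m\}$ a *network* of $\alpha$; it appears in the proof of [12, Theorem 4.26]. Let the rows of $\Pi$ be the indicator vectors of the labels.

**Lemma 2.2.** *A network is connected and has cycle rank $n:=\ell-1$. The vector $\alpha_E$ is primitive and spans the kernel of $Z:=C^\top\Pi$. Hence the vector of signed maximal minors of $Z$ is a nonzero integer multiple of $\alpha_E$. If $\|\alpha\|_\infty\ge2$, then*
$$\|\alpha\|_\infty\le\ell^2\,2^{-n}\mathcal N_n(d-1).$$

*Proof.* For $y\in\mathbb R^V$ put $Y_i:=-\sum_{j\le i}y_{c_j}$. Orthogonality to the chosen blocks means that $Y_s-Y_r=y(A)$ for each arc $r\to s$ with label $A$. The solutions are the multiples of $\alpha$. A disconnected network would admit a nonzero solution with $y_E=0$, so the network is connected, of cycle rank $d-1-m$. A vector $y_E$ extends to a solution exactly when $Zy_E=0$. The chain entries of $\alpha$ are integer combinations of the entries of $\alpha_E$, so $\alpha_E$ is primitive.

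Write each column of $\Pi$ as $(\varepsilon+\mathbf e)/2$ with $\varepsilon$ a sign vector, and expand a maximal minor of $Z$ multilinearly. Terms using $\mathbf e$ twice vanish. There remain $\ell$ terms, each at most $2^{-n}\mathcal N_n(d-1)$ in absolute value. Now apply (F2). ∎

For the converse we place the vertices on a circle, extending an idea from [12, Lemmas 4.11 and 4.18].

**Lemma 2.3.** *Consider a connected bipartite graph with $d-1$ arcs and cycle rank $\ell-1$. Let $W$ be a sign matrix with one row per arc and columns indexed by $E$. If the kernel of $C^\top W$ is spanned by a primitive integer vector $a$, then $H_\ell(d)\ge\|a\|_\infty$.*

*Proof.* After negating columns, we may assume $a\ge0$. Put $w:=a(E)$ and $A_f:=\{e:W_{fe}=1\}$, so that
$$2y(A_f)=(Wy)_f+y(E)\qquad(y\in\mathbb R^E).$$
All cycles have even length, so the signed sum of the $a(A_f)$ around a cycle is a multiple of $w$. Hence there are integers $t_i\in[0,w)$ on the vertices with $t_s-t_r\equiv a(A_f)\pmod w$ for every arc $f:r\to s$. Number the $m+1$ vertices so that $t_0\le\dots\le t_m$. Define $\alpha_E:=a$ and $\alpha_{c_i}:=t_{i-1}-t_i$.

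Suppose that $r\le s$ and $t_s-t_r=a(A)$. Along the linear extension
$$c_1,\dots,c_r,\quad A,\quad c_{r+1},\dots,c_s,\quad E\setminus A,\quad c_{s+1},\dots,c_m,$$
the prefix sums equal $t_0-t_r\le0$ at both ends of $A\cup\{c_{r+1},\dots,c_s\}$, and the total is positive. Chain entries are nonpositive and $a\ge0$, so this set is a block unless it is empty.

Let $y$ be orthogonal to all blocks. Subtracting a multiple of $\alpha$, assume $y(E)=0$. We show that $y=0$. With $Y$ as above,
$$t_s-t_r=a(A)\quad\Longrightarrow\quad Y_s-Y_r=y(A).$$
This was just shown for $r\le s$. If $r>s$, then $t_r=t_s$ and $a(A)=0$, and both sides vanish by the first case.

For an arc $f:r\to s$, either $t_s-t_r=a(A_f)$ or $t_r-t_s=a(E\setminus A_f)$. In both cases $Y_s-Y_r=y(A_f)=(Wy_E)_f/2$. Thus $C^\top Wy_E=0$, so $y_E$ is a multiple of $a$, and therefore zero. By connectivity $Y=0$. So $\alpha$ is a facet normal by (F1), and it is primitive. ∎

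## 3. The upper bound

We bound $\mathcal N_n(L)$ using Hadamard's inequality. Its right-hand side involves a weighted count of spanning trees, which we first bound by a sum of local terms.

### 3.1. Weighted spanning trees

For positive arc lengths $q$, the matrix-tree theorem gives
$$\Psi(q):=\det\bigl(C^\top\operatorname{diag}(q)\,C\bigr)=\det\mathcal L\cdot\textstyle\prod_fq_f,$$
where $\mathcal L$ is the Laplacian with conductances $1/q_f$ and one vertex $o$ deleted. We view an arc $f$ as a pair of half-edges $h,\bar h$. Put $g(p):=-p\log p+(1-p)\log(1-p)$.

The next lemma is a Bethe-type bound. Its proof specializes the weighted Ihara–Bass formula of Watanabe and Fukumizu [16].

**Lemma 3.1.** *In a connected cubic graph, there are numbers $p_h$ that vanish at $o$, are positive with sum one at each other vertex, and satisfy $p_f:=1-p_h-p_{\bar h}>0$ for every arc $f$ and*
$$\log\Psi(q)\le\sum_fp_f\log\frac{q_f}{p_f}+\sum_hg(p_h).$$

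*Proof. Choice of $p$.* We seek positive numbers $\mu_h$ on the half-edges not at $o$. Let $a_h$ be the sum of $\mu$ over the two other half-edges at the vertex of $h$. We require $\mu_h=1/q_f$ if $\bar h$ is at $o$, and $\mu_h=(q_f+1/a_{\bar h})^{-1}$ otherwise. The right-hand sides map the box $1/(2\max q)\le\mu_h\le1/\min q$ continuously into itself, so Brouwer's theorem gives a solution.

For $h$ at $v\ne o$, put $s_v:=\mu_h+a_h$ and $p_h:=\mu_h/s_v$. If $f$ avoids $o$, then $(p_h,p_{\bar h},p_f)$ is proportional to $(a_{\bar h},a_h,q_fa_ha_{\bar h})$. Hence $p_f>0$ and
$$q_f\,s_v\,p_h(1-p_h)=p_f.\tag{3.1}$$
If $\bar h$ is at $o$, both statements are immediate.

*The determinant.* Let $\psi$ be a function on all half-edges, and let $\phi$ be a function on the vertices other than $o$, extended by $\phi_o=0$. With $u$ the vertex of $\bar h$, define
$$(U\phi)_h:=\frac{\phi_u}{1-p_{\bar h}},\qquad(R\psi)_v:=\sum_{h\text{ at }v}p_h\psi_h,\qquad(T\psi)_h:=\frac{p_{\bar h}\psi_{\bar h}}{1-p_{\bar h}}.$$
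The matrix $B:=UR-T$ is nonnegative with row sums at most one. Thus $\det(I-tB)=\exp(-\sum_kt^k\operatorname{tr}B^k/k)\le1$ for $0\le t<1$. Letting $t\to1$ gives
$$1\ge\det(I+T)\,\det\bigl(I-R(I+T)^{-1}U\bigr).$$
The first factor is $\prod_fp_f/\prod_h(1-p_h)$.

If $\psi=(I+T)^{-1}U\phi$, then solving the two equations belonging to $f$ gives $\phi_v-\psi_h=(1-p_h)(\phi_v-\phi_u)/p_f$. By (3.1), $(\phi-R\psi)_v=(\mathcal L\phi)_v/s_v$. So the second factor is $\det\mathcal L/\prod_vs_v$, and
$$\log\Psi(q)\le\sum_f\log\frac{q_f}{p_f}+\sum_h\log(1-p_h)+\sum_{v\ne o}\log s_v.$$
Write $\log s_v=\sum_{h\text{ at }v}p_h\log s_v$ and substitute (3.1) in each term. ∎

### 3.2. An inequality at one vertex

For $z\in\mathbb R^3_{\ge0}$, put $\operatorname{har}(z):=(\sum_i1/z_i)^{-1}$, with value zero if some $z_i=0$. This function is concave. Let $g_0:=\frac12\log\frac{27}{16}$ and $b:=\log\frac43$.

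**Lemma 3.2.** *Let $p_1,p_2,p_3>0$ have sum one, let $y_i:=\frac12-p_i$, and let $0\le z_i\le\max(y_i,0)$. Then*
$$\textstyle\sum_ig(p_i)\le g_0+\operatorname{har}(z)\log2+b\sum_i(y_i-z_i).$$

*Proof.* We have $g'(p)=-2-\log(p(1-p))$. So, with $p_1=x$ fixed, the left side is largest when $p_2=p_3$. Its value $G(x)$ there satisfies $G'(x)=\log\frac{1+x}{4x}$. Thus $G$ is concave, its maximum is $G(1/3)=b$, and $G(1/2)=g_0$, $G'(1/2)=-b$. It follows that
$$\textstyle\sum_ig(p_i)\le g_0+0.027\qquad\text{and}\qquad\sum_ig(p_i)\le g_0+by_j\quad(j=1,2,3).\tag{3.2}$$

If some $y_j\le0$, then $z_j=0$ and the other $y_i$ are positive, so (3.2) suffices. Otherwise, by concavity we need only check the corners of the box $0\le z\le y$. A corner with some $z_j=0$ is again covered by (3.2).

It remains to take $z=y$, say with $y_1\le y_2\le y_3$. Note that $\sum y_i=1/2$. If $y_3\ge2.5y_1$, then $\operatorname{har}(y)\ge y_1/2.4$, and $(\log2)/2.4>b$. Otherwise Kantorovich's inequality gives $(\sum y_i)(\sum1/y_i)\le9\cdot3.5^2/10$. Then $\operatorname{har}(y)\log2\ge(\log2)/22.05>0.027$. In both cases (3.2) completes the proof. ∎

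### 3.3. The bound on the coefficients

**Theorem 3.3.** *For all $L\ge n\ge1$, we have $\mathcal N_n(L)\le(2\kappa L/\sqrt n)^n$.*

*Proof.* The case $n=1$ is clear, so let $n\ge2$.

*Reduction to cubic graphs.* Give each arc length one, and repeatedly delete vertices of degree one. Suppress vertices of degree two, adding the lengths and the suitably signed rows of $W$. Split vertices of degree above three by inserting arbitrarily short arcs with zero rows. These operations preserve $n$ and $|\det C^\top W|$.

After scaling, it suffices to prove $(\det C^\top W)^2\le(27n/16)^n$ for a cubic graph on $2n-2$ vertices with $\sum q_f=n$ and $|W_{fj}|\le q_f$. By multilinearity we may assume $W_{fj}=\pm q_f$.

Take $p$ from Lemma 3.1, and note that $\sum_fp_f=n$. For a half-edge $h$ of $f$, put
$$y_h:=\tfrac12-p_h,\qquad z_h:=\min\{\max(y_h,0),p_f\},\qquad\tau_h:=q_f/p_f.$$
Then $z_h+z_{\bar h}=y_h+y_{\bar h}=p_f$. For $v\ne o$, let $\lambda_v$ be the value of $\operatorname{har}$ on the three numbers $\tau_hz_h$ at $v$. Let $\lambda_o:=0$ and $\Lambda:=\sum_v\lambda_v$.

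*The loss from odd degrees.* With $Q:=\operatorname{diag}(q)$, Hadamard's inequality gives $(\det C^\top W)^2\le\Psi(q)\prod_w\mathcal E(w)$. Here $w$ ranges over the columns of $W$, and
$$\mathcal E(w):=w^\top C(C^\top QC)^{-1}C^\top w=\min_\phi\sum_{f:u\to v}\frac{(w_f-\phi_v+\phi_u)^2}{q_f}.$$
Let $\partial_v$ be the net inflow at $v$ of the sign vector $Q^{-1}w$. It is odd. Choose $\phi_v:=\lambda_v\partial_v$. Because $q_f=\tau_hz_h+\tau_{\bar h}z_{\bar h}$, Cauchy–Schwarz gives
$$\frac{(\phi_v-\phi_u)^2}{q_f}\le\frac{\phi_v^2}{\tau_hz_h}+\frac{\phi_u^2}{\tau_{\bar h}z_{\bar h}},$$
where terms with zero numerator are omitted. Summing, we get $\mathcal E(w)\le n-2\sum\lambda_v\partial_v^2+\sum\lambda_v\partial_v^2\le n-\Lambda$. Hence
$$(\det C^\top W)^2\le n^n\,\Psi(q)\,e^{-\Lambda}.\tag{3.3}$$

*Localization.* Since $\sum q_f=\sum p_f$,
$$\sum_fp_f\log\frac{q_f}{p_f}=\sum_hz_h(\log\tau_h-\tau_h+1),$$
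and every term on the right is nonpositive. We claim that, for $v\ne o$,
$$\sum_{h\text{ at }v}z_h(\log\tau_h-\tau_h+1)-\lambda_v\le-\operatorname{har}\bigl((z_h)_{h\text{ at }v}\bigr)\log2.$$
This is clear if some $z_h=0$. Otherwise the numbers $\theta_h:=\lambda_v/(\tau_hz_h)$ sum to one, and $\lambda_v=\sum\theta_h^2\tau_hz_h$. Now
$$\log\tau-\tau(1+\theta^2)+1\le-\log(1+\theta^2)\le-\theta^2\log2\qquad(0\le\theta\le1),$$
and $\sum z_h\theta_h^2\ge\operatorname{har}(z)$ by Cauchy–Schwarz. This proves the claim.

Lemmas 3.1 and 3.2 therefore give
$$\log\Psi(q)-\Lambda\le(2n-3)g_0+b\sum_{h\text{ not at }o}(y_h-z_h).$$
The sum of $y_h-z_h$ over all half-edges is zero, and its terms at $o$ are nonnegative. So the right side is at most $2ng_0$, and (3.3) finishes the proof. ∎

**Theorem 3.4.** *For all $2\le\ell<d$,*
$$H_\ell(d)\le\ell^2\Bigl(\frac{\kappa(d-1)}{\sqrt{\ell-1}}\Bigr)^{\ell-1}.$$

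*Proof.* The right side exceeds one, so we may assume $H_\ell(d)\ge2$. Apply (F2), Lemma 2.2 and Theorem 3.3. ∎

## 4. Nearly orthogonal matrices with prescribed entries

To match Theorem 3.3, we need near equality in Hadamard's inequality. Throughout this section, $X$ is a random vector in $\mathbb R^r$ with a symmetric law, finite support $K$, and nonsingular covariance $\Sigma$. We view $K^k$ as a subset of $\mathbb R^{rk}$.

We use Pippenger's theorem [2, Theorem 4.7.1] in the following form. For fixed $u$, consider $u$-uniform hypergraphs in which all degrees are $(1+o(1))D$ and all codegrees are $o(D)$, where $D\to\infty$. They have matchings that cover a $1-o(1)$ fraction of the vertices. As we recall it, packing frequencies by a hypergraph matching is also an ingredient of the construction of flat polynomials in [11]. We use no result from that paper.

**Lemma 4.1.** *Let $\Sigma=I$ and $0<\eta<1/4$. For some $k$, with $N:=rk$, there is a matrix with at most $(1+\eta)N$ columns, all in $K^k$, that has at least $(1-2\eta)N$ singular values of size at least $(1-\eta)\sqrt N$.*

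*Proof. Step 1: Fourier coefficients close to orthogonal bases.* Fix a multiple $R$ of $r$ with $R\ge6/\eta^3$. Let $Y:=\mathbb F_2^a$, with $a$ large. For $y\in Y$, let $F(y)\in\mathbb R^R$ consist of $R/r$ copies of $X$, all copies being independent. Put
$$\widehat F(\chi):=2^{-a/2}\textstyle\sum_y(-1)^{\chi\cdot y}F(y).$$
Let $J:=\lfloor2^a/R\rfloor$, and fix $T\subset Y$ with $|T|=RJ$. Let $\Theta_1,\dots,\Theta_J$ be independent Haar-distributed orthogonal $R\times R$ matrices.

By symmetry, the law of $(\widehat F(\chi),\widehat F(\chi'))$ is the same for all $\chi\ne\chi'$. By the central limit theorem, it tends to that of two independent standard Gaussian vectors as $a\to\infty$. Chebyshev's inequality then shows that the empirical measure of $(\widehat F(\chi))_{\chi\in T}$ converges weakly, in probability, to the Gaussian measure.

The second moments converge too, by Parseval's identity and the law of large numbers, because $\mathbb E\sum_{\chi\notin T}\|\widehat F(\chi)\|^2<R^2$. So the convergence holds in the quadratic Wasserstein distance. Likewise, the empirical measure of the columns of the matrices $\sqrt R\,\Theta_j$ converges to the uniform measure on the sphere of radius $\sqrt R$.

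For a standard Gaussian vector $\zeta$, we have $\mathbb E(\|\zeta\|-\sqrt R)^2\le\mathbb E(\|\zeta\|^2-R)^2/R=2$. So the two limits are at squared distance at most $2$. Two empirical measures with equally many atoms have an optimal coupling given by a bijection. Hence we can fix $a$ with $2^a\le(1+\eta)|T|$, realizations of $F$ and the $\Theta_j$, and a bijection $\chi\mapsto(j(\chi),i(\chi))$ from $T$ to $[J]\times[R]$, such that
$$\sum_{\chi\in Y}\|\widehat F(\chi)-G(\chi)\|^2\le3\cdot2^a.\tag{4.1}$$
Here $G(\chi):=\sqrt R\,\Theta_{j(\chi)}\mathbf e_{i(\chi)}$ on $T$, and $G:=0$ elsewhere.

*Step 2: packing the frequencies.* Let $\Xi:=\mathbb F_2^{a'}$ with $a'\to\infty$, and put $N:=R|\Xi|$. Color the points of $\Xi$ independently and uniformly with colors in $[J]$. Call an injective affine map $\varphi:Y\to\Xi$ *admissible* if $\varphi(\chi)$ has color $j(\chi)$ for every $\chi\in T$. Each admissible map gives an edge $\{(\varphi(\chi),i(\chi)):\chi\in T\}$ of a $|T|$-uniform hypergraph on $\Xi\times[R]$.

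A vertex $(\xi,i)$ and the color of $\xi$ determine the only $\chi$ that can be sent to that vertex. Since $T$ affinely spans $Y$, distinct maps give distinct edges. Two vertices of an edge prescribe $\varphi$ at two distinct points, so all codegrees are at most $|\Xi|^{a-1}$.

Given the color of $\xi$, the degree of $(\xi,i)$ has mean $(1+o(1))D$, where $D:=|\Xi|^aJ^{1-|T|}$. Recoloring one other point changes this degree by at most $|T||\Xi|^{a-1}$. By the bounded differences inequality, a deviation above $|\Xi|^{a-1/4}$ has probability at most $2\exp(-2|\Xi|^{1/2}/|T|^2)$. So for some coloring all degrees are $(1+o(1))D$. For large $a'$, Pippenger's theorem gives a matching $\mathcal M$ with $(1-\eta)N\le|T||\mathcal M|\le N$.

*Step 3: the matrix.* For $\varphi\in\mathcal M$, written as $\varphi(\chi)=S\chi+\xi_0$, and for $x\in Y$, take as a column of $A$ the function
$$y\in\Xi\ \mapsto\ (-1)^{\xi_0\cdot y}F(x+S^\top y)=2^{-a/2}\sum_\chi(-1)^{\chi\cdot x+\varphi(\chi)\cdot y}\widehat F(\chi).$$
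There are at most $(1+\eta)N$ columns. They lie in $K^{N/r}$ because $K=-K$. Define $\widetilde A$ by putting $G$ in place of $\widehat F$. By (4.1), each column of $A-\widetilde A$ has squared norm at most $3N/R$. So the squared Frobenius norm of $A-\widetilde A$ is at most $\eta^3N^2$.

For $\varphi\in\mathcal M$ and $\chi\in T$, the function $u_{\varphi,\chi}(y):=(-1)^{\varphi(\chi)\cdot y}G(\chi)$ has squared norm $N$. These functions are pairwise orthogonal. This is clear when their frequencies $\varphi(\chi)$ differ. When the frequencies agree, the coloring and the matching ensure that they use different columns of the same $\Theta_j$.

Summing over $x$ gives $\widetilde A\widetilde A^\top=\sum u_{\varphi,\chi}u_{\varphi,\chi}^\top$. Thus $\widetilde A$ has at least $(1-\eta)N$ singular values equal to $\sqrt N$. By Mirsky's inequality, the squared differences between the singular values of $A$ and $\widetilde A$ sum to at most $\eta^3N^2$. So at most $\eta N$ of these differences exceed $\eta\sqrt N$. ∎

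**Theorem 4.2.** *Let $D_k$ be the largest absolute determinant of a square matrix with columns in $K^k$. Then*
$$\liminf_{k\to\infty}\frac{D_k^{2/(rk)}}{rk}\ge(\det\Sigma)^{1/r}.$$

*Proof.* After a linear change of coordinates, $\Sigma=I$. Fix a small $\eta$, and let $A$ and $k_1$ be given by Lemma 4.1. Hadamard matrices exist in all orders $2^i12^j$, and the ratio of consecutive such orders tends to one. So for large $k$ there is a Hadamard matrix $H$ of order $h$ with $(1-\eta)k\le hk_1\le k$.

Extend the columns of $H\otimes A$ arbitrarily to elements of $K^k$. This does not decrease the singular values. With $N:=rk$ and $N':=\lceil(1-3\eta)N\rceil$, at least $N'$ squared singular values are at least $(1-\eta)^3N$. By Cauchy–Binet, some $N'$ columns have Gram determinant at least
$$\bigl((1-\eta)^3N\bigr)^{N'}\Big/\binom{\lfloor(1+\eta)N\rfloor}{N'}.$$

A column made of $k$ independent copies of $X$ has mean squared distance $j$ from any subspace of codimension $j$. So we can complete our columns greedily to a basis, multiplying the Gram determinant by at least $(N-N')!$. This gives $D_k^2\ge N^Ne^{-O(\eta\log(1/\eta))N}$. Let $\eta\to0$. ∎

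## 5. Lower bounds

We first show that the constant in Theorem 3.3 is sharp. We then modify the resulting matrices so that their maximal minors are coprime, which is needed to obtain a large *primitive* normal.

### 5.1. Four-regular graphs

There are connected $4$-regular graphs of arbitrarily large girth whose second adjacency eigenvalue is at most $2\sqrt3$ [9]. Their nonzero Laplacian eigenvalues therefore exceed $1/2$. As the girth tends to infinity, such a graph on $\nu$ vertices has $(27/8+o(1))^\nu$ spanning trees [8, 7]. The random pairings below are a classical device for Eulerian orientations; see [14].

**Lemma 5.1.** *For every $\eta>0$, there are a connected $4$-regular graph, of cycle rank $r$, and a symmetric random sign vector $\varepsilon$ on its arcs such that the covariance $\Sigma$ of $C^\top\varepsilon$ satisfies $(\det\Sigma)^{1/r}\ge27/4-\eta$.*

*Proof.* Take one of the graphs above, with $\nu$ vertices and girth greater than $4t$, where $t$ is large. It has $2\nu$ arcs, and $r=\nu+1$. At each vertex, independently pair the four half-edges in one of the three possible ways, chosen uniformly. This splits the graph into closed trails. Cut each trail into segments of length between $t$ and $2t$, and direct each segment by an independent fair coin. Let $\varepsilon_f=\pm1$ record whether $f$ is traversed forward, and put $S:=\mathbb E\,\varepsilon\varepsilon^\top$.

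Two distinct arcs can lie in one segment only if they are the first and last arcs of a path of length at most $2t$. This path is unique. If it has $k$ interior vertices, the pairings follow it with probability $3^{-k}$, so the corresponding entry of $S$ is at most $3^{-k}$ in absolute value. Each arc begins $2\cdot3^k$ such paths. Hence
$$\operatorname{tr}S^2\le2\nu\Bigl(1+\sum_{k\ge1}2\cdot3^{-k}\Bigr)=4\nu.$$

There are at most $2\nu/t$ cuts, and at most two at any vertex. Each contributes $0$ or $\pm2$ to the net inflow of $\varepsilon$, so the vector of net inflows has squared norm at most $16\nu/t$. By the spectral gap, $\varepsilon$ has squared distance at most $32\nu/t$ from the space of circulations. Let $\mu_1,\dots,\mu_r$ be the eigenvalues of the compression of $S$ to this space. Then $\sum\mu_i\ge2\nu-32\nu/t$ and $\sum\mu_i^2\le4\nu$, so
$$\textstyle\sum_i(\mu_i-2)^2\le128\nu/t+4.$$

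Finally, with a small fixed probability $\theta$, replace $\varepsilon$ by a uniformly random sign vector. The eigenvalues become $(1-\theta)\mu_i+\theta\ge\theta$, and their geometric mean tends to $2-\theta$ as $t\to\infty$. The determinant of $\Sigma$ is their product times $\det C^\top C$, which is the number of spanning trees. So $(\det\Sigma)^{1/r}\to(2-\theta)\cdot27/8$. ∎

**Theorem 5.2.** *As $n\to\infty$, we have $\mathcal N_n(2n)^{1/n}=(4\kappa+o(1))\sqrt n$.*

*Proof.* The upper bound is Theorem 3.3. For the lower bound, glue $k:=\lfloor n/r\rfloor$ copies of the graph of Lemma 5.1 at one vertex. The result has cycle rank $rk$ and fewer than $2rk$ arcs. Each column of $C^\top W$ can be any element of $K^k$, where $K$ is the support of $C^\top\varepsilon$. For large $k$, Theorem 4.2 gives
$$\mathcal N_{rk}(2rk)\ge\bigl((27/4-2\eta)\,rk\bigr)^{rk/2}.$$
Adding a loop and a column, and choosing the sign of the new corner entry, shows that $\mathcal N_{j+1}(L+1)\ge\mathcal N_j(L)$. Apply this $n-rk$ times, and note that $(4\kappa)^2=27/4$. ∎

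### 5.2. Making the minors coprime

The treatment of large primes below follows the idea of Ekedahl's sieve [5]; compare also [10].

**Lemma 5.3.** *There are absolute constants $t_0,c_0$ with the following property. Let $\ell\ge2$ and $d\ge t_0\ell$, and let $Z$ be an integer $(\ell-1)\times\ell$ matrix with entries in $[-d,d]$. Then there is an integer matrix $X$ with rows $x_i$ such that:*

*(a) $\sum_i\|x_i\|_\infty\le c_0\sqrt{d\ell}$;*

*(b) the maximal minors of $Z+X$ have greatest common divisor one;*

*(c) the minor on the first $\ell-1$ columns is at least as large in absolute value for $Z+X$ as for $Z$.*

*Proof.* Put $B:=\sqrt{d\ell}$. We alter the rows in order. Suppose that the first $i-1$ altered rows form a matrix $A$ of rank $i-1$ modulo every prime. Put
$$s:=\ell-i+1\ge2,\qquad\sigma:=\lfloor s/2\rfloor,\qquad b_i:=\lceil B^{1/\sigma}\rceil+500,\qquad Q:=2b_i+1.$$
Choose $x_i$ uniformly from $\{-b_i,\dots,b_i\}^\ell$, and let $y$ be the altered $i$-th row. The minor in (c) is affine in $x_i$. By symmetry, its absolute value does not decrease with probability at least $1/2$.

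Call a prime $p$ *bad* if $y$ lies in the row space of $A$ modulo $p$. It suffices to show that a bad prime exists with probability less than $1/2$. Badness determines $s$ coordinates of $y$ modulo $p$ from the others, so it has probability at most $(\lceil Q/p\rceil/Q)^s$.

*Small primes.* Since $Q>1000$, the primes $p<Q$ contribute at most
$$\sum_{p<Q}\Bigl(\frac1p+\frac1Q\Bigr)^2<0.453+\frac{2\log Q+1}Q<0.47.$$

*Large primes.* For large $t_0$, all entries are at most $2d$ in absolute value, so all minors below are at most $d^{3\ell}$. A nonzero integer of this size has at most $\omega:=d^{1/3}+9\ell$ prime divisors.

Append $\sigma$ unit rows $\mathbf e_j$, $j\in I$, to $A$ so that the resulting matrix $A'$ has full row rank over $\mathbb Q$. Fix a nonzero maximal minor $\mu$ of $A'$. The primes $p\ge Q$ dividing $\mu$ contribute at most $\omega Q^{-s}$.

Now reveal the coordinates of $y$ outside $I$. They determine the maximal minors of $A'$ with $y$ appended. These all vanish with probability at most $Q^{-(s-\sigma)}\le Q^{-\sigma}$. Otherwise fix a nonzero one, $\mu'$. Every bad prime divides $\mu'$. If $p\ge Q$ does not divide $\mu$, then at most one of the $Q^\sigma$ values of $y_I$ makes $p$ bad.

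Altogether, the large primes contribute at most $(2\omega+1)Q^{-\sigma}\le(2\omega+1)/B$. This is below $0.03$ for large $t_0$.

Finally, each value of $\sigma$ occurs at most twice, so $\sum_ib_i=O(\ell+B+\sqrt B\log B)=O(B)$. ∎

**Proposition 5.4.** *There are absolute constants $t_1,c_1$ such that, for $\ell\ge2$, $d\ge t_1\ell$ and $n:=\ell-1$,*
$$H_\ell(d)^{1/n}\ge\Bigl(1-c_1\sqrt{\ell/d}\Bigr)\frac d{4n}\,\mathcal N_n(2n)^{1/n}.$$

*Proof.* Take a graph and a matrix $W$ attaining $\mathcal N_n(2n)$, and append a column of ones to $W$. Put
$$\tau:=\Bigl\lfloor\frac{d-1-2c_0\sqrt{d\ell}}{4n}\Bigr\rfloor,$$
which is positive for large $t_1$. Replace every arc by a directed path of $2\tau$ arcs carrying the same row. For the new graph, $Z:=\frac12C^\top W$ is integral, has entries in $[-d,d]$, and has a maximal minor of absolute value $\tau^n\mathcal N_n(2n)$ on its first $n$ columns.

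Let $X$ be given by Lemma 5.3. Into the path replacing the $i$-th non-tree arc, insert $2\|x_i\|_\infty$ further arcs whose sign rows sum to $2x_i$. Then add pendant arcs to bring the total to $d-1$. The graph is bipartite, and now $\frac12C^\top W=Z+X$. The signed maximal minors of this matrix form a primitive kernel vector. Lemma 2.3 gives $H_\ell(d)\ge\tau^n\mathcal N_n(2n)$. ∎

**Theorem 5.5.** *(a) As $\ell\to\infty$ and $d/\ell\to\infty$,*
$$H_\ell(d)^{1/(\ell-1)}\sim\frac{3\sqrt3}8\cdot\frac d{\sqrt\ell}.$$
*(b) There is an absolute constant $c>0$ such that $H_\ell(d)\ge(cd/\sqrt\ell)^{\ell-1}$ for all $2\le\ell<d$.*

*Proof.* Part (a) follows from Theorem 3.4, Theorem 5.2 and Proposition 5.4.

For (b), a random sign matrix of order $n$ has mean squared determinant $n!$. Using $n$ loops, we get $\mathcal N_n(2n)\ge(n/e)^{n/2}$. So Proposition 5.4 proves (b) when $d/\ell$ exceeds an absolute constant. For bounded $d/\ell$, Lemma 2.1(c) gives $H_\ell(d)\ge H_\ell(\ell+1)$, and the latter is at least $\ell^{\ell/2}2^{-O(\ell)}$ by [13, Proposition 4.3] and [3]. ∎

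## 6. A chain and three elements

Let $E=\{1,2,3\}$ and $d\ge5$. A network has $L:=d-1$ arcs. Put
$$h(d):=\begin{cases}(d-2)^2/3-1,&d\equiv2\pmod3\text{ and }d\ge8,\\ \lfloor(d-2)^2/3\rfloor,&\text{otherwise.}\end{cases}$$
By [12, Corollary 4.23], $H_3(d)\ge h(d)$. We prove the reverse inequality, first for isolated entries and then for chain entries. We have
$$L-1\le\lfloor L^2/4\rfloor-1\le h(d).\tag{6.1}$$
The second inequality is checked directly for $L\le7$, and follows from $L^2/4\le(L-1)^2/3$ for $L\ge8$.

Throughout, $\alpha$ is a primitive facet normal with $\alpha_E\ne0$. For arcs $f,f'$ of a network, let $[f,f']\in\{0,\pm1\}$ be the determinant of the corresponding rows of $C$.

### 6.1. Isolated entries

**Lemma 6.1.** *For $e\in E$, we have $|\alpha_e|\le h(d)$.*

*Proof.* We treat $e=3$. Let $\pi_f\in\{0,1\}^2$ be the restriction of the label of $f$ to $\{1,2\}$, and let $Z'$ consist of the first two columns of $Z$. By Lemma 2.2, $|\alpha_3|$ is $|\det Z'|$ divided by the greatest common divisor of the maximal minors of $Z$. By Cauchy–Binet,
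$$\det Z'=\sum_{\{f,f'\}}[f,f']\det(\pi_f,\pi_{f'}).\tag{6.2}$$
Every term is $0$ or $\pm1$.

If there is a loop, every nonzero term involves it, so $|\alpha_3|\le L-1$. Assume that there is none. If some $\pi_f=(1,1)$, use Lemma 2.1(a) to move a chain element of that block to $c_0$. The complementary block has $\pi_f=0$, and $\alpha_E$ is unchanged. Two cases remain.

*Some $\pi_f$ is zero.* Let $k_1,k_2,k_3$ count the arcs with each of the three nonzero values of $\pi$. Then
$$|\det Z'|\le k_1k_2+k_1k_3+k_2k_3\le(L-1)^2/3.$$
This suffices unless $L-1=3k$ with $k\ge2$ and $|\det Z'|=3k^2$. In that event each $k_i=k$, and all terms of (6.2) from arcs of different nonzero types have the same value $\pm1$. The row of $C$ of an arc of one type is then determined by its determinants with two fixed arcs of the other two types. So arcs of the same type have equal rows, and $k$ divides $Z'$. Hence $k$ divides every maximal minor of $Z$, and $|\alpha_3|\le3k\le h(d)$.

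*There is no loop, and every $\pi_f$ is $(1,0)$ or $(0,1)$.* Then $|\det Z'|\le\lfloor L^2/4\rfloor$. If equality held, we could assume that $[f,f']=1$ for all $f$ of the first type and $f'$ of the second. Fix such a pair $f_1,f_2$. The function $f\mapsto[f_1,f]+[f,f_2]$ is a circulation. It is nonnegative, and it equals one at $f_1$. This is impossible, because every arc $r\to s$ has $r<s$. Now apply (6.1). ∎

### 6.2. Chain entries

Let $p,p'\in\mathbb R^3$, and let $\lambda$ be a function on the vertices. Give an arc $f:r\to s$ with label $A$ the *weight*
$$(w_f,w'_f):=\bigl(p(A)+\lambda_r-\lambda_s,\ p'(A)+\lambda_r-\lambda_s\bigr).$$
Then $C^\top w=Zp$ and $C^\top w'=Zp'$. Lemma 2.2 gives
$$|\alpha_E^\top(p\times p')|\le|\det(Zp,Zp')|=\Bigl|\sum_{f,f'}w_fw'_{f'}[f,f']\Bigr|\le\|w\|_1\|w'\|_1.\tag{6.3}$$

**Lemma 6.2.** *If $J:=\alpha(V)$ exceeds $\|\alpha_E\|_\infty$, then $J\le\lfloor L^2/4\rfloor-1$.*

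*Proof. Setup.* Put
$$x_i:=\sum_{j\le i}\alpha_{c_j},\qquad\eta_i:=x_i-\min_{j\le i}x_j,\qquad\gamma:=-\min_ix_i\ge0.$$
Let $\alpha_+(A)$ be the sum of the positive entries on $A$, and let $\nu:=\alpha_+(E)-\alpha(E)$. An arc $r\to s$ with label $A$ has $x_r-x_s=\alpha(A)$. Comparing the prefix sums at the ends of its block with those before and inside the block gives:

* $\eta_r,\eta_s\le\nu$, and $\eta_r=0$ if $A$ contains all elements of $E$ with negative entry;
* $x_j\ge x_r-\alpha_+(A)$ for $r\le j\le s$.

Every vertex meets an arc, so $\eta_i\le\nu$ and $-\gamma\le x_i\le\nu$ for all $i$. Moreover,
$$J=\alpha_+(E)-\gamma-(\nu-\eta_m)\le\alpha_+(E)-\gamma.\tag{6.4}$$
In particular, $\alpha_E$ has at least two positive entries.

*No negative entry.* Here $\nu=0$, so every label satisfies $\alpha(A)\le\gamma<\alpha(E)-\|\alpha_E\|_\infty$. Labels therefore have at most one element. Every element of $E$ occurs as a label, since otherwise $Z$ has a zero column and $\alpha_E$ is a unit vector.

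Say that $\{3\}$ is the least frequent singleton label, occurring $k\le L/3$ times. Then $\gamma\ge\alpha_3$. Using (6.3) with $p=(1,-1,0)$, $p'=(0,0,1)$ and $\lambda=0$, we get $J\le\alpha_1+\alpha_2\le k(L-k)$. This suffices, because $k<\lfloor L/2\rfloor$.

*One negative entry.* Write $\alpha_E=(u,v,-\nu)$ with $0<u\le v$, and put $D:=u+v-\nu$. By (6.4) and the hypothesis, $\gamma<u$ and $\gamma<D$. The label $\{1,2\}$ cannot occur, since $u+v>\nu+\gamma$. Nor can the label $E$, since it requires $x_r\le0$ and $x_r-x_s=D$. The two properties above give the following table.

| Label | Tail | Head |
|---|---|---|
| $\varnothing$ | | $\eta_s=\eta_r$ |
| $\{1\}$ | $\eta_r\ge x_r\ge u-\gamma>0$ | $\eta_s=\max(\eta_r-u,0)$ |
| $\{2\}$ | $\eta_r\ge x_r\ge v-\gamma>0$ | $\eta_s=\max(\eta_r-v,0)$ |
| $\{3\}$ | $\eta_r=0$ | $\eta_s=\nu$ |
| $\{1,3\}$ | $\eta_r=0$ | $\nu-u\le\eta_s\le\nu-u+\gamma$ |
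| $\{2,3\}$ | $\eta_r=0$ | $\nu-v\le\eta_s\le\nu-v+\gamma$ |

We choose weights with $|w_f|+|w'_f|\le1$ that vanish for the labels $\varnothing$ and $\{3\}$. Put $U:=|\alpha_E^\top(p\times p')|$.

If $\nu>v$, take $p=(\frac12,-\frac12,1)$ and $p'=(-\frac12,\frac12,1)$. Let $\lambda_i$ be $0$, $\frac12$ or $1$ according as $\eta_i=0$, $0<\eta_i<\nu$ or $\eta_i=\nu$. For the labels $\{1\}$ and $\{2\}$, we have $\lambda_r-\lambda_s\in\{0,\frac12\}$. The labels $\{1,3\}$ and $\{2,3\}$ have weights $(1,0)$ and $(0,1)$. So the requirements hold, and $U=u+v$.

If $\nu\le v$, let $k:=\lceil\nu/u\rceil$. Take $p=(-1,1-k,k)$, $p'=(0,-k,k)$ and $\lambda_i:=\lceil\eta_i/u\rceil$. The table gives:

* for $\{1\}$: $\lambda_r-\lambda_s=1$, with weight $(0,1)$;
* for $\{2\}$: $\lambda_s=0$ and $\lambda_r\in\{k-1,k\}$, with weight $(0,-1)$ or $(1,0)$;
* for $\{1,3\}$: $\lambda_r=0$ and $\lambda_s\in\{k-1,k\}$, with weight $(0,1)$ or $(-1,0)$;
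* for $\{2,3\}$: $\lambda_r=0$ and $\lambda_s\in\{0,1\}$, with weight $(1,0)$ or $(0,-1)$.

Again the requirements hold, and $U=kD$.

In both cases (6.3) gives $U\le\lfloor L^2/4\rfloor$. If equality holds in (6.4), then $\eta_m=\nu$. By the table, an arc ending at $m$ then has label $\varnothing$ or $\{3\}$, and hence weight zero. Thus
$$J=u+v-\gamma\quad\Longrightarrow\quad U\le\lfloor(L-1)^2/4\rfloor\le\lfloor L^2/4\rfloor-2.\tag{6.5}$$
The lemma follows whenever $u+v-\gamma\le U$. This inequality holds if $\nu>v$. It also holds if $\nu\le v$ and $\gamma\ge\nu-(k-1)u$, because then $kD\ge D+(k-1)u\ge u+v-\gamma$.

*The remaining case.* Suppose that $\nu\le v$ and $\gamma<\nu-(k-1)u$. The function $\lceil x/u\rceil$ equals $0$ on $[-\gamma,0]$ and equals $k$ on $[\nu-\gamma,\nu]$. Put $y:=(1,k,-k)$. Checking the six labels shows that every arc satisfies
$$y(A)=\lceil x_r/u\rceil-\lceil x_s/u\rceil.$$
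So $Zy=0$, and $\alpha_E=y$ by Lemma 2.2. Then $\gamma=0$ and $U=k$, and the hypothesis forces $J=k+1=u+v-\gamma$. Now (6.5) gives $J=U+1\le\lfloor L^2/4\rfloor-1$. ∎

**Theorem 6.3.** *For every $d\ge5$, we have $H_3(d)=h(d)$.*

*Proof.* Let $\alpha$ be a primitive facet normal with $\|\alpha\|_\infty\ge2$. By (F2), $\alpha_E\ne0$, and Lemma 6.1 bounds its entries. Suppose that a chain entry has absolute value $J>\|\alpha_E\|_\infty$. By Lemma 2.1(b) and (a), we may make this entry negative and move it to $c_0$. Then $\alpha(V)=J$, and Lemma 6.2 and (6.1) give $J\le h(d)$. The matching lower bound is [12, Corollary 4.23]. ∎

**Remark 6.4 (Open problems).** Theorem 5.5(a) shows that the lower and upper limits of $H_\ell(d)/d^{\ell-1}$, as $d\to\infty$, both have the form $((\kappa+o(1))/\sqrt\ell)^{\ell-1}$ for large $\ell$. We have not shown that they coincide for any fixed $\ell\ge4$.

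The hypothesis $d/\ell\to\infty$ in Theorem 5.5(a) cannot be dropped. For $d=\ell+1$, the bound $H_\ell(\ell+1)\le\delta_\ell$ of [12, Remark 4.7] limits the constant to $1/2$. When $d/\ell$ tends to a finite limit, our results give the order of $H_\ell(d)^{1/(\ell-1)}$, but not the constant as a function of that limit.
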